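\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\fH}{\mathfrak H}
\newcommand{\scrH}{\mathscr H}
\newcommand{\scrK}{\mathscr K}
\newcommand{\varep}{\varepsilon}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Pythagorean representations from unitary extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brothier and Jones which describes, by a cocycle, the Pythagorean representation built from two unitaries. The same method gives their dilation to the Cuntz algebra and their results on coefficients and invariant vectors.
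\end{abstract}
\maketitle

\section{Introduction}
Let $F\subset T\subset V$ be Thompson's groups, see \cite{CFP}. In \cite{BJ} Brothier and Jones attach a unitary representation $\pi_{A,B}$ of these groups to every \emph{Pythagorean pair}, that is, to operators $A,B$ on a Hilbert space $\fH$ with
$$A^*A+B^*B=\id.$$
It acts on a direct limit $\scrH$ of direct sums of copies of $\fH$. When $\sqrt2A$ and $\sqrt2B$ are unitary, their theorem \cite[Theorem 6.5]{BJ} says that $\pi_{A,B}$ is the usual action of $F$ on $L^2([0,1],\fH)$ twisted by a unitary cocycle. Their proof, the only one we know of, defines a map into $L^2([0,1],\fH)$ for each tree, computes that these maps are isometric and compatible with subdivision, and then transports the action through them.

These computations can be avoided by enlarging the pair instead.

\begin{definition}
A \emph{unitary extension} of $(A,B)$ is a pair of operators $(C,D)$ on a Hilbert space $\scrK\supset\fH$ which restricts to $(A,B)$ on $\fH$ and for which
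$$\scrK\to\scrK\oplus\scrK,\quad \zeta\mapsto(C\zeta,D\zeta)$$
is unitary.
\end{definition}

Every unitary extension already contains the direct limit. So to prove the theorem it is enough to write down one such extension on $L^2([0,1],\fH)$, and there is an obvious choice. Likewise the dilation to the Cuntz algebra \cite[Proposition 7.1]{BJ} only asks that some unitary extension exist, and this follows by counting dimensions.

The ingredients are known. It is observed in \cite[Section 7]{BJ} that the direct limit adds nothing to a representation of the Cuntz algebra. Brothier and Wijesena regard the direct limit as a unitary extension, describe the action by its partial isometries, and use invariant subspaces of a pair to get subrepresentations \cite{BW1,BW2,BW4}. Our Lemma \ref{lem:extension} combines these observations, and is a form of the uniqueness of the minimal dilation of Frazho, Bunce and Popescu \cite{Frazho,Bunce,Popescu}. Concrete models for direct limits, and weighted composition operators satisfying the Cuntz relations, are familiar from wavelet theory \cite{BLPRR,BrJo}. What we add is to start from the extension and read the results of \cite{BJ} from it.

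The proof of the theorem is Section \ref{sec:unitaries}. It does not depend on the last two sections, which apply the same lemma to arbitrary pairs. We take only definitions from \cite{BJ}, and quote its statements by their numbers in the arXiv version.

\section{Definitions}\label{sec:def}

By an \emph{interval} we mean a standard dyadic interval $I=[k2^{-m},(k+1)2^{-m})\subset[0,1)$, and $|I|$ is its length. We view a \emph{tree} as a partition of $[0,1)$ into finitely many intervals, its leaves.

Say that an interval $J$ is \emph{adapted} to a map $g$ if $g$ restricts to an increasing affine bijection from $J$ onto an interval. The group $V$ consists of the bijections $g$ of $[0,1)$ for which some tree $s$ has all its leaves adapted. The images of these leaves form a tree $gs$. The subgroups $F$ and $T$ preserve the linear and the cyclic order respectively, and we set $g(1)=1$. All sufficiently short intervals are adapted to a given $g\in V$, so any adapted interval is a leaf of such a tree $s$.

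Fix a Pythagorean pair $(A,B)$ on $\fH$ and put $\fH^t=\oplus_{I\in t}\fH$ for each tree $t$. When a leaf $I$ is cut in half, replace the entry $\xi_I$ by $A\xi_I$ on the left half and $B\xi_I$ on the right half. These isometries make the $\fH^t$ a direct system. Its completed limit is $\scrH$, and the class of $\xi\in\fH^t$ is written as a fraction $\frac t\xi$.

\begin{definition}[\cite{BJ}]
The \emph{Pythagorean representation} $\pi=\pi_{A,B}$ on $\scrH$ is given by
\begin{equation}\label{eq:def}
\pi(g)\,\frac s\xi=\frac{gs}{\eta},\qquad \eta_{gJ}=\xi_J\quad(J\in s),
\end{equation}
whenever the leaves of $s$ are adapted to $g$.
\end{definition}

The tree with one leaf embeds $\fH$ in $\scrH$, and the connecting map $\fH\to\fH^t$ is $\xi\mapsto(\cA_I\xi)_{I\in t}$. Here $\cA_I$ is the \emph{word of $I$} in $(A,B)$: the word of $[0,1)$ is $\id$, and the words of the left and right halves of $I$ are $A\cA_I$ and $B\cA_I$.

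\section{Unitaries}\label{sec:unitaries}

\subsection{The direct limit inside an extension}\mbox{ }

Let $(C,D)$ be a unitary extension of $(A,B)$ acting on $\scrK$, and let $\cC_I$ be the word of $I$ in $(C,D)$.

\begin{lemma}\label{lem:extension}
The space $\scrH$ can be identified with the closure in $\scrK$ of
$$\bigcup_t\ \{\zeta\in\scrK:\ \cC_I\zeta\in\fH\text{ for all }I\in t\}$$
in such a way that, for $g\in V$, $J$ adapted to $g$ and $\zeta\in\scrH$,
\begin{equation}\label{eq:local}
\cC_{gJ}\,\pi(g)\zeta=\cC_J\zeta.
\end{equation}
\end{lemma}

\begin{proof}
Apply Section \ref{sec:def} to the pair $(C,D)$. The connecting maps are unitary, so the direct limit is $\scrK$ itself, and each $\zeta\in\scrK$ is a fraction over each tree $t$ in exactly one way, with entries $(\cC_I\zeta)_{I\in t}$. Thus \eqref{eq:local} is the definition \eqref{eq:def} of $\pi_{C,D}$. Since $(C,D)$ restricts to $(A,B)$, the fractions with entries in $\fH$ are those of $(A,B)$, with the same norm and the same action.
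\end{proof}

\subsection{The cocycle}\mbox{ }

Let $u,v$ be unitaries on an arbitrary Hilbert space $\fH$ and take $A=u/\sqrt2$, $B=v/\sqrt2$. Then $\cA_I=|I|^{1/2}W_I$, where the unitary $W_I$ is the word of $I$ in $(u,v)$.

\begin{theorem}\label{thm:cocycle}
There are unitaries $U(g,x)$ on $\fH$, for $g\in F$ and $x\in[0,1]$, which are step functions of $x$ and satisfy
$$U(gh,x)=U(g,x)\,U(h,g^{-1}x),$$
such that $\pi_{A,B}$ is unitarily equivalent to the representation
$$(\sigma_g\zeta)(x)=g'(g^{-1}x)^{-1/2}\,U(g,x)\,\zeta(g^{-1}x)$$
on $L^2([0,1],\fH)$. The same holds for $T$ and $V$.
\end{theorem}

\begin{proof}
Regard $\fH$ as the constant functions in $\scrK=L^2([0,1],\fH)$ and put
$$(C\zeta)(x)=A\,\zeta\Big(\frac x2\Big),\qquad (D\zeta)(x)=B\,\zeta\Big(\frac{x+1}2\Big).$$
The map $\zeta\mapsto(C\zeta,D\zeta)$ cuts a function in two, rescales each half unitarily, and applies $u\oplus v$. So $(C,D)$ is a unitary extension of $(A,B)$. Its words are
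$$\cC_I\zeta=\cA_I\,(\zeta\circ\phi_I),$$
where $\phi_I$ is the increasing affine bijection from $[0,1)$ onto $I$.

Now apply Lemma \ref{lem:extension}. If $\zeta$ is constant on $I$ then $\cC_I\zeta\in\fH$. Hence $\scrH$ contains the dyadic step functions and $\scrH=\scrK$. If $J$ is adapted to $g$ and $I=gJ$, then $\phi_J=g^{-1}\circ\phi_I$ and \eqref{eq:local} reads
$$\cA_I\,(\pi(g)\zeta)(x)=\cA_J\,\zeta(g^{-1}x)\quad\text{for almost every }x\in I.$$
As $g$ has slope $|I|/|J|$ on $J$, this says that $\pi(g)=\sigma_g$ with
$$U(g,x)=W_I^*\,W_{g^{-1}I}\qquad(x\in I).$$

Halving $I$ multiplies $W_I$ and $W_{g^{-1}I}$ on the left by the same unitary, so $U(g,x)$ may be computed with any sufficiently short interval $I\ni x$. The cocycle identity is then the cancellation
$$\big(W_I^*W_{g^{-1}I}\big)\big(W_{g^{-1}I}^*W_{h^{-1}g^{-1}I}\big)=W_I^*W_{(gh)^{-1}I}.$$
At the fixed point $1$ put $U(g,1)=\id$.
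\end{proof}

\begin{remark}
The scalar factor is printed as $g'(x)^{-1/2}$ in \cite[Theorem 6.5]{BJ}. The slope has to be taken at $g^{-1}x$ for $\sigma_g$ to be unitary, and this is the factor $(|J|/|gJ|)^{1/2}$ computed in the proof there. Our identification of $\scrH$ with $L^2([0,1],\fH)$ is the same as theirs, though we never need a formula for it.
\end{remark}

\begin{remark}
The proof also applies to $A=\sqrt\lambda\,u$, $B=\sqrt{1-\lambda}\,v$ with $0<\lambda<1$. Replace Lebesgue measure by the probability measure $\mu$ which gives the left half of each interval the proportion $\lambda$ of its mass. The cocycle is unchanged and the scalar factor becomes $(\mu(g^{-1}I)/\mu(I))^{1/2}$. For the case $\dim\fH=1$ see \cite{Garncarek,BW3}.
\end{remark}

\section{Dilation to the Cuntz algebra}

Let $n\geq2$. The Pythagorean algebra $P_n$ is the universal C$^*$-algebra for the relation $\sum_{i=1}^nA_i^*A_i=\id$. The Cuntz algebra $O_n$ is the universal one for the relations $\sum_{i=1}^nS_iS_i^*=\id$ and $S_i^*S_j=\delta_{i,j}\id$. Representations are unital.

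The next statement is \cite[Proposition 7.1]{BJ}, where the dilation is built on the direct limit. It also follows from \cite{Frazho,Bunce,Popescu}, or from the $2\times2$ matrices over $O_n\otimes P_n$ recently used by Brothier and Evans \cite{BE}. We use instead the dimension count familiar from the proof of And\^o's theorem \cite{Ando}.

\begin{proposition}\label{prop:Cuntz}
For every representation $\alpha$ of $P_n$ on $\fH$ there is a representation $\beta$ of $O_n$ on some $\scrK\supset\fH$ such that, with $p$ the projection onto $\fH$,
$$p\beta(S_i)p=p\beta(S_i)=\alpha(A_i)^*p\qquad(1\leq i\leq n).$$
Conversely, let $\beta$ be a representation of $O_n$ on $\scrK$ and $p$ a projection with $p\beta(S_i)p=p\beta(S_i)$ for all $i$. Then $A_i\mapsto p\beta(S_i)^*p$ defines a representation of $P_n$ on $p\scrK$.
\end{proposition}

\begin{proof}
Let $R:\fH\to\fH^n$ be the isometry $\xi\mapsto(\alpha(A_i)\xi)_i$. Put $\scrK=\fH\oplus L$, where $L$ is infinite dimensional and $\dim L\geq\dim\fH$. The complement of $\fH$ in $\scrK$ is $L$. The complement of $R\fH$ in $\scrK^n$ lies between $L^n$ and $\scrK^n$, so it has the same dimension as $L$. Hence $R$ extends to a unitary $\zeta\mapsto(C_i\zeta)_i$ from $\scrK$ onto $\scrK^n$. Unitarity means
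$$\sum_iC_i^*C_i=\id,\qquad C_iC_j^*=\delta_{i,j}\id,$$
so $\beta(S_i)=C_i^*$ defines a representation of $O_n$. The required equalities are the adjoints of $pC_ip=C_ip=\alpha(A_i)p$.

In the converse, the hypothesis says that $p\scrK$ is invariant under the $\beta(S_i)^*$. So the isometry $\zeta\mapsto(\beta(S_i)^*\zeta)_i$ restricts to an isometry $p\scrK\to(p\scrK)^n$, which is the relation of $P_n$.
\end{proof}

In particular every Pythagorean pair has a unitary extension $(C,D)$.

\begin{remark}
Any such extension contains the dilation of \cite{BJ}. By Lemma \ref{lem:extension}, $\scrH$ is the closed span of the spaces $\cC_I^*\fH$. It is therefore invariant under $C^*,D^*$, and also under $C,D$ by the Cuntz relations and the invariance of $\fH$. On $\scrH$, \eqref{eq:local} gives $\pi(g)=\sum_{J\in s}\cC_{gJ}^*\cC_J$ for any tree $s$ with leaves adapted to $g$. This is the formula for the embedding of $V$ in $O_2$ of Birget and Nekrashevych \cite{Birget,Nekrashevych}.
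\end{remark}

\section{Two general properties}

Let $(A,B)$ be any Pythagorean pair and place $\scrH$ inside a unitary extension. We need only \eqref{eq:local} and the equality
\begin{equation}\label{eq:sum}
\Vert\xi\Vert^2=\sum_{I\in t}\Vert\cC_I\xi\Vert^2\quad\text{for every tree }t.
\end{equation}

\subsection{Coefficients at infinity}\mbox{ }

The second assertion below is \cite[Proposition 5.1]{BJ}. As in the proof given there, we use group elements of small support.

\begin{proposition}
There are distinct elements $g_k\in F$ with $\pi(g_k)\to\id$ strongly. Consequently every coefficient $\varphi(g)=\langle\pi(g)\xi,\eta\rangle$ on $F$ satisfies
$$\limsup_{g\to\infty}|\varphi(g)|=\sup_{h\in F}|\varphi(h)|.$$
\end{proposition}

\begin{proof}
For $k\geq1$ choose a nontrivial $g_k\in F$ which is the identity outside $I_k=[2^{-k},2^{1-k})$. Let $\xi\in\scrH$ and consider the tree with leaves $[0,2^{-k}),I_k,\dots,I_1$. By \eqref{eq:local}, the vectors $\xi$ and $\pi(g_k)\xi$ have the same entry at every leaf other than $I_k$. By \eqref{eq:sum} their entries at $I_k$ have equal norms, so
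$$\Vert\pi(g_k)\xi-\xi\Vert\leq2\Vert\cC_{I_k}\xi\Vert.$$
This tends to zero because \eqref{eq:sum} gives $\sum_k\Vert\cC_{I_k}\xi\Vert^2\leq\Vert\xi\Vert^2$. Hence $\varphi(hg_k)\to\varphi(h)$ for each $h\in F$, while $hg_k\to\infty$.
\end{proof}

\subsection{Almost invariant vectors}\mbox{ }

Let $r\in T$ be the rotation by $1/2$, and let $c\in T$ permute $[0,\frac12)$, $[\frac12,\frac34)$, $[\frac34,1)$ cyclically by affine maps. The next estimate contains \cite[Proposition 5.3]{BJ}, which excludes nonzero $T$-invariant vectors, and shows that the answer to \cite[Question 5.4]{BJ} is no. Its proof is the classical argument that $T$ preserves no probability measure on the circle.

\begin{proposition}
Every unit vector $\xi\in\scrH$ satisfies
$$\max\big(\Vert\pi(r)\xi-\xi\Vert,\ \Vert\pi(c)\xi-\xi\Vert\big)\geq\frac1{14}.$$
Thus no Pythagorean representation has almost $T$-invariant vectors.
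\end{proposition}

\begin{proof}
Call the maximum $\varep$, and put $m(I)=\Vert\cC_I\xi\Vert^2$ and $J=[0,\frac12)$. For $g\in\{r,c,c^{-1}\}$, \eqref{eq:local} gives
$$|m(gJ)-m(J)|=\big|\,\Vert\cC_{gJ}\xi\Vert^2-\Vert\cC_{gJ}\pi(g)\xi\Vert^2\big|\leq2\varep.$$
Both $\{J,rJ\}$ and $\{J,cJ,c^{-1}J\}$ are trees, so \eqref{eq:sum} gives
$$1\leq2m(J)+2\varep\quad\text{and}\quad 3m(J)\leq1+4\varep.$$
Therefore $3\leq6m(J)+6\varep\leq2+14\varep$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ando} T.~And\^o, \emph{On a pair of commutative contractions}, Acta Sci. Math. (Szeged) 24 (1963), 88--90.

\bibitem{BLPRR} L.~W.~Baggett, N.~S.~Larsen, J.~A.~Packer, I.~Raeburn and A.~Ramsay, \emph{Direct limits, multiresolution analyses, and wavelets}, arXiv:0809.0500.

\bibitem{Birget} J.-C.~Birget, \emph{The groups of Richard Thompson and complexity}, Internat. J. Algebra Comput. 14 (2004), 569--626.

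\bibitem{BrJo} O.~Bratteli and P.~E.~T.~Jorgensen, \emph{Isometries, shifts, Cuntz algebras and multiresolution wavelet analysis of scale $N$}, Integral Equations Operator Theory 28 (1997), 382--443.

\bibitem{BE} A.~Brothier and D.~E.~Evans, \emph{Representations of the infinite Cuntz algebra}, arXiv:2610.08094.

\bibitem{BJ} A.~Brothier and V.~F.~R.~Jones, \emph{Pythagorean representations of Thompson's groups}, J. Funct. Anal. 277 (2019), 2442--2469; arXiv:1807.06215.

\bibitem{BW1} A.~Brothier and D.~Wijesena, \emph{Jones' representations of R.~Thompson's groups not induced by finite-dimensional ones}, Ann. Inst. Fourier 75 (2025), 2677--2716.

\bibitem{BW2} A.~Brothier and D.~Wijesena, \emph{Decomposition of Pythagorean representations of R.~Thompson's groups}, arXiv:2302.04458.

\bibitem{BW3} A.~Brothier and D.~Wijesena, \emph{Irreducible Pythagorean representations of R.~Thompson's groups and of the Cuntz algebra}, Adv. Math. 454 (2024), 109871.

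\bibitem{BW4} A.~Brothier and D.~Wijesena, \emph{A tensor product for representations of the Cuntz algebra and of the R.~Thompson groups}, arXiv:2408.12051.

\bibitem{Bunce} J.~W.~Bunce, \emph{Models for $n$-tuples of noncommuting operators}, J. Funct. Anal. 57 (1984), 21--30.

\bibitem{CFP} J.~W.~Cannon, W.~J.~Floyd and W.~R.~Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. 42 (1996), 215--256.

\bibitem{Frazho} A.~E.~Frazho, \emph{Models for noncommuting operators}, J. Funct. Anal. 48 (1982), 1--11.

\bibitem{Garncarek} \L.~Garncarek, \emph{Analogs of principal series representations for Thompson's groups $F$ and $T$}, arXiv:1008.1275.

\bibitem{Nekrashevych} V.~Nekrashevych, \emph{Cuntz--Pimsner algebras of group actions}, J. Operator Theory 52 (2004), 223--249.

\bibitem{Popescu} G.~Popescu, \emph{Isometric dilations for infinite sequences of noncommuting operators}, Trans. Amer. Math. Soc. 316 (1989), 523--536.

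\end{thebibliography}
\end{document}
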